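\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Stab}{Stab}

\title{On realizing uniformly recurrent subgroups in the Hilbert
cube\footnote{AMS Subject Classification: 37B05, 20E99}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof that every uniformly recurrent subgroup of
a countable group $\G$ is the stability system of a minimal action on a
compact metric space. The result is due to Elek for finitely generated groups
and to Matte Bon and Tsankov in general. All the required actions lie in one
explicit closed subset of $[0,1]^\G$. The proof rests on the fact that open
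intervals of total length less than one cannot cover $[0,1]$.
\end{abstract}

\textbf{Keywords.} uniformly recurrent subgroups, stability systems, greedy
colorings

\section{Introduction}
Let $\G$ be a countable group. Its subgroups form a closed subset $\Sub(\G)$
of $\{0,1\}^\G$, on which $\G$ acts by conjugation. A {\it uniformly
recurrent subgroup} (URS), in the sense of Glasner and Weiss \cite{GW}, is a
minimal nonempty closed invariant set $Z\subset\Sub(\G)$. By a {\it system}
$(X,\G)$ we mean an action of $\G$ by homeomorphisms of a compact metric
space $X$. Write $\Stab(x)$ for the stabilizer of $x\in X$ and put
$$X^0=\{x\in X\,\mid\,\mbox{every $\g\in\Stab(x)$ is the identity on a
neighborhood of $x$}\}\,.$$
The {\it stability system} of $(X,\G)$ is the closure of $\Stab(X^0)$ in
$\Sub(\G)$. Problem 6.2 of \cite{GW} asks if each URS is the stability system
of a minimal system. Kawabe \cite{Kaw} settled the case of a URS consisting
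of amenable subgroups, and Elek (Theorem 1, \cite{E1}) the case of finitely
generated groups. Independently, Matte Bon and Tsankov \cite{MT} solved the
problem for all locally compact groups. The aim of this note is a simpler
proof of Elek's theorem. Finite generation will play no role in it.

\begin{theorem}\label{main}
Every URS $Z$ of a countable group $\G$ is the stability system of a minimal
system $(X,\G)$. Moreover, one can arrange that $X^0=X$ and that $\Stab$ maps
$X$ continuously onto $Z$.
\end{theorem}

\noindent
Elek's proof (see also \cite{E2}, \cite{GW2}) uses the Lov\'asz Local Lemma
to find a nonrepetitive coloring of a Schreier graph, and then excludes
symmetries in its orbit closure. The shortest earlier proof known to us is
that of Matte Bon and Tsankov for discrete groups (Section 2.1, \cite{MT}).
They take $H\in Z$, choose a $3$-coloring of $\G/H$ for each group element,
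and extend these colorings to the Stone--\v{C}ech compactification
$\beta(\G/H)$. A further step produces a metrizable quotient, the Gelfand
spectrum of a separable invariant algebra of functions. Later Elek \cite{E3}
obtained Borel universal actions with prescribed stabilizers. There, the
colorings of a sequence of bounded degree graphs are concatenated into a
Cantor-valued coloring, and one passes to a closure in a Bernoulli space
built over $Z$.

We take one idea from \cite{MT} and \cite{E3}, which for free actions goes
back to Ellis \cite{Ellis}: the stabilizer map becomes continuous if the
points moved by $\g$ are uniformly separated from their images. Our
simplification is to fix the amounts of separation in advance, as a summable
family of real numbers. Then the compact metric space can be written down at
the outset, and the same space serves every $Z$. No compactification,
metrizable quotient or orbit closure is needed. It only remains to exhibit
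one point of the space, and this takes a single real function on $\G/H$. We
find it by the familiar greedy algorithm for coloring graphs, adding up the
lengths of forbidden intervals instead of counting forbidden colors.

\section{The space of separated colorings}
List the elements of $\G$ and let $\e(\g)=10^{-n}$ if $\g$ is the $n$-th one,
so that $\sum_{\g\in\G}\e(\g)\leq 1/9$. The group $\G$ acts on the compact
metrizable space $[0,1]^\G$ by $(\g x)(a)=x(a\g)$. We call $x\in[0,1]^\G$
{\it separated} if for every $\g\in\G$,
\begin{equation}\label{sep}
\g x=x\qquad\mbox{or}\qquad |x(\g)-x(1_\G)|\geq\e(\g)\,.
\end{equation}
Both alternatives are closed conditions on $x$. They exclude each other,
since $x(\g)=(\g x)(1_\G)$. Hence
$$Y=\{x\in[0,1]^\G\,\mid\,\mbox{all translates of $x$ are separated}\}$$
is a closed invariant set, and for each $\g$ the alternatives in (\ref{sep})
split $Y$ into two disjoint closed parts. That is, {\it the fixed point set
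of each $\g\in\G$ is clopen in $Y$}. Equivalently, the equivariant map
$\Stab:Y\to\Sub(\G)$ is continuous.

\begin{propo}\label{reduction}
If the stabilizer of some point of $Y$ belongs to the URS $Z$, then $Y$
contains a minimal system $X$ as in Theorem \ref{main}.
\end{propo}
\begin{proof}
The set $\{x\in Y\mid\Stab(x)\in Z\}$ is nonempty, closed and invariant. By
compactness and Zorn's Lemma it contains a minimal system $X$. As $\Stab(X)$
is a nonempty compact invariant subset of $Z$, it equals $Z$. Fixed point
sets are open in $X$, so $X^0=X$ and the stability system is $Z$.
\end{proof}

\section{The proof of Theorem \ref{main}}
In view of Proposition \ref{reduction}, the theorem follows by applying the
next statement to any $H\in Z$.

\begin{propo}\label{onto}
Every subgroup $H$ of $\G$ is the stabilizer of a point of $Y$.
\end{propo}
\begin{proof}
We first find $c:\G/H\to[0,1]$ such that for all $\g\in\G$ and $v\in\G/H$,
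\begin{equation}\label{gap}
|c(\g v)-c(v)|\geq\e(\g)\qquad\mbox{whenever }\g v\neq v\,.
\end{equation}
Enumerate the cosets and color them one at a time. When the turn of $v$
comes, for each $\g\in\G$ and each already colored $u\in\{\g v,\g^{-1}v\}$,
forbid the open interval of radius $\e(\g)$ around $c(u)$. These intervals
have total length at most $4\sum_\g\e(\g)\leq 4/9$, so we can choose
$c(v)\in[0,1]$ outside all of them. Each inequality (\ref{gap}) is enforced
when the later of the two cosets $v$, $\g v$ is colored.

For $v\in\G/H$ define $x_v\in[0,1]^\G$ by $x_v(a)=c(av)$. Then
$\g x_v=x_{\g v}$, so the points $x_v$ form one orbit. If $\g v=v$, then
$x_v$ satisfies the first alternative of (\ref{sep}). If $\g v\neq v$, then
by (\ref{gap}) it satisfies the second. Therefore $x_v\in Y$, and $\g$ fixes
$x_v$ exactly when it fixes $v$. For the coset $v=H$ this gives
$\Stab(x_v)=H$.
\end{proof}

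\noindent
This completes the proof of Theorem \ref{main}.

\section{Invariant sets and smaller alphabets}
We close with two remarks. First, by Proposition \ref{onto} the continuous
map $\Stab:Y\to\Sub(\G)$ is onto. So any closed invariant subset of
$\Sub(\G)$, minimal or not, is the stability system of its preimage in $Y$.
This recovers Theorem 1.1 of \cite{MT} for countable groups, including
metrizability.

Second, all we used about $[0,1]$ is that it is compact and cannot be covered
by open intervals of total length at most $4/9$. A Cantor set in $[0,1]$ of
Lebesgue measure $1/2$ has the same properties, and with this set of colors
the space $X$ is zero-dimensional. (That zero-dimensional realizations exist
is noted in \cite{MT}.) For finitely generated groups, the Local Lemma
construction of \cite{E1} needs only finitely many colors. This is not part
of the realization theorem stated there, but it is used for the separate
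result of that paper on sofic groups. Our argument, like that of \cite{MT},
does not give a finite alphabet.

\end{document}
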